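\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theor}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\LH}{\mathbb{H}_*}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\un}{\underline}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\begin{abstract}
Let $M$ be a closed simply connected manifold whose cochain algebra
modulo $p$ is formal. Menichi found that, for $M=S^2$ and $p=2$, the
Batalin-Vilkovisky algebra $\LH(LM;\Fp)$ differs from the Hochschild
cohomology of the ring $H^*(M;\Fp)$. We show that this happens at every
prime, for an $S^3$-bundle of dimension $2p+1$. For $p$ odd, the example can
be taken $2$-connected, and $2p+1$ is then the least possible dimension.
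More generally, for $p$ odd and $M$ $r$-connected of dimension
$d<\frac{r(r+2)}{r+1}p$, the two algebras are isomorphic except when $r$ is
even, $d=rp+1$ and the Steenrod operation $P^{r/2}$ hits the top class.
In that case we compute the correction to the operator $\Delta$.
Without formality, we prove that for $p$ odd and $d\leq rp$ the
Batalin-Vilkovisky algebra depends only on the associative algebra of cochains.
\end{abstract}
\title{\bf String topology at odd primes.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Throughout, $M$ is a closed, oriented, simply connected smooth manifold of
dimension $d\geq2$ and $LM$ is its free loop space. Coefficients are in $\Fp$
unless we say otherwise. The loop product of Chas and Sullivan~\cite{CS} and the
rotation operator $\Delta$ make $\LH(LM):=H_{*+d}(LM)$ a Batalin-Vilkovisky
algebra. Poincar\'e duality provides a second one, the Hochschild cohomology
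$HH^*(H^*(M);H^*(M))$, with an operator that we denote by $\Delta_0$~\cite{Tr}.
We call $M$ {\it BV-formal} if these two Batalin-Vilkovisky algebras are
isomorphic. We call $M$ {\it formal} if its cochains and its cohomology are
quasi-isomorphic as associative algebras.

In characteristic $0$, formal manifolds are BV-formal by a theorem of F\'elix
and Thomas~\cite{FT}. Menichi~\cite{M1} computed $\LH(LS^n)$ and discovered that
$S^2$ is not BV-formal over $\mathbb{F}_2$. He expected the following extension.
\begin{conjecture}\cite[Section 7]{M1}\label{conj}
For each prime $p$, the formal manifold $\CP^{p-1}$ is not BV-formal over $\Fp$.
\end{conjecture}
Hepworth~\cite{He}, comparing with Yang~\cite{Ya}, then showed that $\CP^n$ is
BV-formal over $\mathbb{Z}$ exactly when $n$ is even. For $n$ odd, the
discrepancy is a class of order $2$. The quaternionic and octonionic cases are
in~\cite{CM}, and the formulas over all fields are in~\cite{COS}. Poirier and
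Tradler~\cite{PT} accounted for the example $S^2$ by a higher homotopy in
Poincar\'e duality. Recently Mukilraj K~\cite{Mu} proved BV-formality for simply
connected compact Lie groups with exterior homology. For highly connected
manifolds, Berglund and B\"orjeson~\cite{BB} obtained the product and the
bracket over any field, and $\Delta$ in characteristic $0$. As far as we know,
every failure of BV-formality found so far for a formal manifold is $2$-primary.

What happens at an odd prime?

We first show that failures exist. For every prime $p$, there is an
$S^3$-bundle over $\CP^{p-1}$, of dimension $2p+1$, which is formal over
$\mathbb{Z}$ and not BV-formal over $\Fp$. For $p$ odd, there is also a
$2$-connected one, over $\mathbb{HP}^{(p-1)/2}$ (Theorem~\ref{examples}).
Each of these bundles has the same integral cochain algebra as the trivial
bundle, but a different Batalin-Vilkovisky algebra.

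Our main result (Theorem~\ref{main}) is a converse. {\it Let $p$ be odd and let
$M$ be formal and $r$-connected, with $d<\frac{r(r+2)}{r+1}p$. Then $M$ fails to
be BV-formal if and only if $r$ is even, $d=rp+1$ and
$P^{r/2}:H^{r+1}(M)\to H^d(M)$ is non-zero.} In the exceptional case we give
$\Delta$ explicitly (Theorem~\ref{formula}). It follows that $2p+1$ is exactly
the least dimension of a $2$-connected counterexample. We also prove that formal
manifolds of dimension $<2p$ with cohomology in even degrees are BV-formal. So
Conjecture~\ref{conj} is false for every odd $p$, as the integral computations
of Hepworth and Yang already indicated.

In low dimensions formality is not needed. For $p$ odd and $d\leq rp$, the
range of Anick~\cite{An}, the Batalin-Vilkovisky algebra is an invariant of the
associative algebra of cochains (Theorem~\ref{invariance}). For $r=2$, our
examples show that this bound is optimal at every odd prime.

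One question is left open. If $2$-connected is weakened to simply connected,
our results place the least dimension of a counterexample at an odd prime
between $3p/2$ and $2p+1$, and we have not determined it.

\section{The class of the constant loops.}
In this section, we describe $\LH(LM)$ by means of the cochain algebra and of
one linear form on its Hochschild homology. The prime $p$ is arbitrary.

Let $A$ be an augmented differential graded algebra with augmentation ideal
$\overline A$. We use upper degrees, so that $|sa|=|a|-1$, and the Koszul sign
rule. Let $\mathcal C(A)=A\otimes T(s\overline A)$ be the normalized Hochschild
complex, with differential $b$, Connes operator $B$ and homology $HH_*(A)$.
The chain $a_0[sa_1|\cdots|sa_j]$ has {\it length} $j$. The algebra
$HH^*(A):=HH^*(A;A)$ acts on $HH_*(A)$ and on its dual.

A {\it volume form} is a linear form $\omega$ on the degree $d$ part of
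$HH_*(A)$ such that $\omega B=0$ and such that $(a,a')\mapsto\omega(aa'[\,])$ is
a perfect pairing on $H(A)$. By~\cite[Sections 3 and 4]{M2}, the map
$\phi\mapsto\phi\cdot\omega$ is then a bijection $HH^*(A)\to HH_*(A)^\vee$, and
$$(\Delta_\omega\phi)\cdot\omega=B^\vee(\phi\cdot\omega)$$
defines a Batalin-Vilkovisky operator whose bracket is that of Gerstenhaber.
This structure does not change if $\omega$ is multiplied by a non-zero scalar.
It is preserved by the quasi-isomorphisms of algebras, or of
$A_\infty$-algebras, that preserve $\omega$. The unit lies in the image of
$\Delta_\omega$ if and only if $\omega$ vanishes on $\ker B$. The global sign of
such an operator is immaterial, since the algebra automorphism
$\phi\mapsto(-1)^{|\phi|}\phi$ changes it.

From now on $H=H^*(M)$. The operator $\Delta_0$ belongs to the volume form
$\omega_0$ on $H$ which sends $a[\,]$ to $\langle a,[M]\rangle$ and vanishes in
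positive length.

Let $A=C^*(M)$ be the normalized singular cochains. This is an
$E_\infty$-algebra. So $\mathcal C(A)$ computes the tensor
$A\otimes S^1\simeq A\otimes^L_{A\otimes A}A$, and $B$ comes from the rotation
of $S^1$~\cite{MSV}. For a finite complex $K$, there is a natural map of
$E_\infty$-algebras $A\otimes K\to C^*(map(K,M))$. For $K=S^1$ it is a
quasi-isomorphism, by the Eilenberg-Moore theorem. We take the resulting map
$$J:HH_*(A)\longrightarrow H^*(LM)$$
as our form of the isomorphism of Jones~\cite{Jo}. It carries $B$ to the
transpose of $\Delta$, again denoted by $\Delta$. Let $\iota:M\to LM$ be the
inclusion of the constant loops, and put
$$\omega(z)=\langle\iota^*Jz,[M]\rangle.$$
This is a volume form. It corresponds to the unit $\iota_*[M]$ of $\LH(LM)$.

\begin{proposition}\label{comparison}
The Batalin-Vilkovisky algebras $\LH(LM)$ and $(HH^*(A),\Delta_\omega)$ are
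isomorphic.
\end{proposition}
This was conjectured in~\cite{M2}, and Malm~\cite{Ma} proved its analogue for
$C_*(\Omega M)$. We include a proof, which treats the umkehr map as a map of
modules, as in~\cite{FT2}.
\begin{proof}
Identify $HH_*(A)^\vee$ with $H_*(LM)$ by $J$. We must show that
$\phi\mapsto\phi\cdot\omega$ is multiplicative. Since $\omega$ is the unit, it
is enough to show that the loop product with any class $\beta\in H_*(LM)$ is the
action of some $\phi_\beta\in HH^*(A)$.

Let $Y$ be the path space $PM=map([0,1],M)$ or its subspace $LM$. Choose a
Riemannian metric and an $\epsilon>0$ below the injectivity radius. Let
$Y_\epsilon\subset Y\times LM$ consist of the pairs $(\gamma,\gamma')$ such that
$\gamma(1)$ and $\gamma'(0)$ are at distance $<\epsilon$, and let $Y_0$ be the
subset where they are equal. Define $Y_\epsilon\to Y$ by following $\gamma$, the
shortest geodesic to $\gamma'(0)$, the loop $\gamma'$, and the geodesic back.
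Consider
\begin{multline*}
C^*(Y)\to C^*(Y_\epsilon)\to C^*(Y_\epsilon,Y_\epsilon-Y_0)
\overset{\simeq}{\leftarrow}C^*(Y\times LM,Y\times LM-Y_0)\\
\to C^*(Y\times LM)\to C^*(Y).
\end{multline*}
The second arrow is the product with the Thom class of the diagonal of $M$, the
third is excision, and the last is the slant product with $\beta$.

For $Y=LM$, this is a sequence of maps of $A$-modules, and it induces the
transpose of the loop product with $\beta$. For $Y=PM$, it is a sequence of maps
of $C^*(M\times M)$-modules, through the end points of $\gamma$. As
$C^*(PM)\simeq A$, it defines a class
$\phi_\beta\in\operatorname{Ext}_{A\otimes A}(A,A)=HH^*(A)$. Restriction from
$PM$ to $LM$ commutes with all the arrows. So the Eilenberg-Moore map
$A\otimes^L_{A\otimes A}C^*(PM)\to C^*(LM)$ carries $1\otimes\phi_\beta$, which
is the action of $\phi_\beta$, to the transpose of the product with $\beta$.
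\end{proof}

In particular, if $M$ is formal then $\LH(LM)$ and $HH^*(H)$ are isomorphic as
Gerstenhaber algebras. The group $HH_*(H)$ is graded by length as well as by
degree, and $B$ raises length by one.
\begin{lem}\label{euler}
1) If a derivation of $H$ of degree $0$ is non-zero on $H^d$, then the unit lies
in the image of $\Delta_0$. This is the case when $p\nmid d$.

2) If $p\nmid d+j$, a class of $HH_*(H)$ of degree $d$ and length $j$ which is
killed by $B$ lies in the image of $B$.
\end{lem}
\begin{proof}
A derivation $E$ of degree $0$ acts on $HH_*(H)$ entry by entry, and this action
equals $\pm(Bi_E+i_EB)$, where $i_E$ is the contraction~\cite[4.1]{Lo}. Composing
with $\omega_0$ gives 1). The derivation $E(a)=|a|a$ acts by $d+j$ in degree $d$
and length $j$. This gives 2) and the last assertion of 1).
\end{proof}

\section{Sphere bundles and a Steenrod obstruction.}
In this section, we construct the counterexamples. For $p=2$, $P^k$ means
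$Sq^{2k}$.

\begin{theor}\label{examples}
Let $p$ be a prime. Let $X=\CP^{p-1}$ and $\xi=\mathcal O(1)\oplus\mathbb R$.
Alternatively, if $p$ is odd, let $X=\mathbb{HP}^{(p-1)/2}$ and let $\xi$ be
associated with the Hopf bundle by the adjoint representation of $S^3$.
Let $M$ be the unit sphere bundle of $\xi\oplus\mathbb R$. It has dimension
$2p+1$, and it is $2$-connected in the second case.

1) The integral cochain algebras of $M$ and $X\times S^3$ are formal and
quasi-isomorphic.

2) Over $\Fp$, the algebras $\LH(LM)$, $\LH(L(X\times S^3))$ and $HH^*(H)$ are
isomorphic as Gerstenhaber algebras. As a Batalin-Vilkovisky algebra, the first
is isomorphic to neither of the other two.
\end{theor}
The invariant that we use is whether the unit lies in the image of $\Delta$.
This is the existence of a dilation in the sense of Seidel and
Solomon~\cite{SS}, who read Menichi's example in this way. The class $c(x)$
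below occurs in Ottosen's work on Borel cohomology~\cite{Ot}. We regard $H^*(M)$
as a subalgebra of $H^*(LM)$ by evaluation at the base point.

\begin{lem}\label{obstruction}
For $x\in H^{2k+1}(M)$, the class $c(x)=P^kx-x(\Delta x)^{p-1}$ of $H^*(LM)$
satisfies $\Delta c(x)=0$ and $\iota^*c(x)=P^kx$. If $d=2kp+1$ and
$P^kx\neq0$, then the unit of $\LH(LM)$ is not in the image of $\Delta$, and $M$
is not BV-formal.
\end{lem}
\begin{proof}
The action $S^1\times LM\to LM$ sends a class $a$ to
$1\otimes a+\theta\otimes\Delta a$, where $\theta$ generates $H^1(S^1)$. So
$\Delta$ is a derivation that commutes with $P^k$. As $\Delta x$ has degree $2k$,
$$\Delta P^kx=P^k\Delta x=(\Delta x)^p=\Delta\bigl(x(\Delta x)^{p-1}\bigr).$$
The circle fixes the constant loops, so $\iota^*\Delta=0$ and
$\iota^*c(x)=P^kx$. Under the last hypothesis, $c(x)$ is non-zero on
$\iota_*[M]$ and vanishes on the image of $\Delta$ in homology. On the other
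hand, the unit is in the image of $\Delta_0$ by Lemma~\ref{euler}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{examples}]
1) We use integer coefficients. The simplicial cochains of a triangulation of
$X$ vanish above the dimension of $X$. Hence a cocycle representing the generator
of the truncated polynomial algebra $H^*(X)$ defines a quasi-isomorphism from
$H^*(X)$ to them, and $X$ is formal.

The summand $\mathbb R$ gives a section $X\subset M$, and $M/X$ is the Thom space
of $\xi$. So $H^*(M,X)$ is concentrated in odd degrees. The exterior algebra
$\Lambda x_3$ has the free model $T(y_1,y_2,\dots)$ with $|y_i|=2i+1$ and
$\delta y_i=\sum_{j+l=i}y_jy_l$. Send $y_1$ to a Thom cocycle in the ideal
$C^*(M,X)$. We can then send each $y_i$ into this ideal in turn, since the
obstruction lies in $H^{2i+2}(M,X)=0$.

The Eilenberg-Zilber equivalence is multiplicative. So the cup product is a
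morphism $C^*(M)\otimes C^*(M)\to C^*(M)$ in the homotopy category of
differential graded algebras. In this category we obtain a morphism
$H^*(X)\otimes\Lambda x_3\to C^*(M)$, which is an isomorphism by the Leray-Hirsch
theorem. The same argument applies to the trivial bundle.

2) The first assertion follows from 1) and Proposition~\ref{comparison}. Let
$x\in H^3(M)$ come from the Thom class $U$ of $\xi$. For a complex line bundle
$L$, the Thom class of $L\oplus\mathbb R$ satisfies $P^1U=c_1(L)^{p-1}U$. So
$P^1x\neq0$ in the first case. In the second case, $\xi$ pulls back to
$\mathcal O(2)\oplus\mathbb R$ on $\CP^p$, where $c_1^{p-1}\neq0$, so again
$P^1x\neq0$. Now apply Lemma~\ref{obstruction}. Finally, the unit is in the image
of $\Delta$ for $S^3$~\cite[Theorem 16]{M1}, hence for $X\times S^3$.
\end{proof}

\begin{cor}
A formal manifold of dimension $d$ that is not BV-formal exists whenever
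$d>4p^2$. For $p=2$, it exists if and only if $d\neq3$.
\end{cor}
\begin{proof}
Consider the property that some class $c\in H^d(LM)$ has $\Delta c=0$ and
$\iota^*c\neq0$. It is stable under products. It holds for the manifolds of
Theorem~\ref{examples}, for $\CP^p$ (take the $p$-th power of the generator), and
for $S^2$ when $p=2$~\cite[Theorem 24]{M1}. Take a product of these, not made of
copies of $\CP^p$ alone. It is formal, and its cohomology has a tensor factor
$H^*(S^3)$ or $H^*(S^2)$. The derivation that counts the generator of this factor
is the identity on $H^d$. By Lemma~\ref{euler}, the product is not BV-formal.

Every $d>4p^2$ has the form $m(2p+1)+2pn$ with $m\geq1$, $n\geq 0$, and every
$d\neq3$ has the form $5m+2n$. Finally, $S^3$ is BV-formal over
$\mathbb F_2$~\cite[Theorem 16 and Proposition 20]{M1}.
\end{proof}

\section{Computations using minimal models.}
In this section, we determine the form $\omega$ up to dimension $rp+1$. From now
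on, $p$ is odd and $M$ is $r$-connected, $r\geq1$.

We say that $M$ is {\it critical} if $r$ is even and $d=rp+1$. In that case,
define $\nu:H\to\Fp$ by
$$\nu(x)=\langle P^{r/2}x,[M]\rangle\quad\text{for }x\in H^{r+1},$$
and by zero in the other degrees. If $M$ is not critical, put $\nu=0$. Let $v$ be
the class such that $\nu(a)=\langle av,[M]\rangle$. In the critical case, it is
the Wu class of degree $r(p-1)$.

\begin{theor}\label{invariance}
Let $M$ and $M'$ be $r$-connected of dimension $d\leq rp+1$, with
quasi-isomorphic cochain algebras. In the critical case, suppose that the induced
isomorphism in cohomology commutes with $P^{r/2}:H^{r+1}\to H^d$. Then $\LH(LM)$
and $\LH(LM')$ are isomorphic as Batalin-Vilkovisky algebras.
\end{theor}

\begin{theor}\label{formula}
Let $M$ be formal with $d\leq rp+1$. Then $\LH(LM)$ is isomorphic to $HH^*(H)$
with the operator
$$\Delta=\Delta_0+\{u,-\},\qquad
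u[sa_1|\cdots|sa_{p-1}]=\nu(a_1)\cdots\nu(a_{p-1})\,v.$$
\end{theor}

We need some notation. Let $I$ be a non-unital $A_\infty$-algebra, with
operations $m_n:(sI)^{\otimes n}\to sI$, and adjoin a strict unit. The {\it arity}
of a Hochschild chain is the number of its entries in $I$. A word
$w=sa_1\otimes\cdots\otimes sa_n$ gives two chains of arity $n$,
$$\un w=a_1[sa_2|\cdots|sa_n]\quad\text{and}\quad 1[w]=1[sa_1|\cdots|sa_n].$$
Let $t$ be the cyclic permutation of words, $N=1+t+\cdots+t^{n-1}$, and $b'$ the
bar differential. Up to signs that play no role,
$$B\un w=1[Nw],\qquad b\un w=\un{bw},\qquad b1[w]=\un{(1-t)w}+1[b'w],\qquad
b'N=Nb.$$
An $A_\infty$-morphism $f=(f_n)$ induces a chain map $f_*$ which commutes with
$B$, preserves the two types of chains and does not raise arity. The components
of length $0$ of $b\un w$ and $f_*\un w$ are $m_n(Nw)$ and $f_n(Nw)$.

For $n<p$, the Eulerian idempotents $e_n^{(i)}$ of~\cite[4.5]{Lo} are defined
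over $\Fp$, and the usual facts about shuffles and Lie words of $n$ letters hold
as in characteristic $0$. In particular, the shuffles span the kernel of
$e_n^{(1)}$. For $2\leq n<p$ they contain the image of $N$, because dually $N$
kills commutators. We call a structure $(m_n)$ or a morphism $(f_n)$
{\it commutative} if its components with $2\leq n<p$ vanish on shuffles. Then
$m_nN=0$, respectively $f_nN=0$, for these $n$.

The cochains of $M$ form an algebra over the Barratt-Eccles operad
$\E$~\cite{BF}. This operad contains the associative operad, which gives the cup
product, and $(\E(n),\partial)$ is a free resolution of $\Fp$ over $\Sigma_n$. We
call a multilinear map {\it operadic} if it is given by an element of $\E$ that
does not depend on $M$. Let $(I,\delta)$ be the cochains of $M$ vanishing on the
base point. The next lemma needs no assumption on $d$. Its method is close to
that of Mandell~\cite{Man}.

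\begin{lem}\label{operadic}
There is a commutative operadic $A_\infty$-structure $m'$ on $I$, isomorphic to
the cup product, for which $\iota^*J$ is induced by an operadic chain map
$\sigma$ with the following properties.

1) $\sigma(a[\,])=a$, and $\sigma$ vanishes on $1[sa]$ and in the arities
$2\leq n<p$.

2) In arity $p$, we have $\sigma(\un w)=\alpha(w)$ and $\sigma(1[w])=\alpha'(w)$,
where $\alpha\in\E(p)_{p-1}$ and $\alpha'\in\E(p)_p$ satisfy
$\partial\alpha=\pm m'_pN$ and $\partial\alpha'=\pm\alpha(1-t)$.

3) $\sigma B=\delta\tau+\tau b$ for a map $\tau$ which vanishes in the arities $<p$.
\end{lem}
\begin{proof}
Let $m'_2$ be the mean of the cup product and its opposite. Given $m'_i$ for
$i<n$, the next $A_\infty$-relation reads $\partial m'_n=o_n$, where $o_n$ is a
cycle in $\E(n)_{n-3}$, of augmentation zero if $n=3$. So it has a solution. If
$n<p$, then $o_n$ vanishes on shuffles, because the square of an odd derivation
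of the shuffle product is a derivation. We may then replace $m'_n$ by
$m'_ne_n^{(1)}$.

In the same way, two operadic $A_\infty$-structures whose products have
augmentation $1$ are related by an isomorphism $h$ with $h_1=id$ and
$h_n\in\E(n)_{n-1}$. If the two products are equal, we can take $h_2=0$. In
particular $m'$ is isomorphic to the cup product.

The map $\iota^*J$ is the map $A\otimes S^1\to A\otimes pt=A$. The functor
$K\mapsto A^{\otimes K}$ on finite sets is modelled by the action of the PROP
$\mathcal P$ of $\E$, which is a resolution of the linearized category of finite
sets. The simplicial circle $S^1_\bullet$ lifts to $\mathcal P$ through the
associative operad. Its map to the point is a class in the total complex of
$\mathcal P(S^1_\bullet,pt)=\E(\bullet+1)$, whose homology is $\Fp$. A cycle in
this class is an operadic chain map inducing $\iota^*J$. Composing with $h_*$, we
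obtain an operadic chain map $\sigma$ on the Hochschild complex of $(I,m')$, with
$\sigma(a[\,])=a$.

Let $\pi$ be the projection onto length $0$. Since $m'$ is commutative, $\pi$ is
a chain map on the subcomplex of arities $<p$. The components of $\sigma-\pi$ in
arity $n$ lie in $\E(n)_{n-1}$ and $\E(n)_n$, and the only one of degree $0$
vanishes. As $\E(n)$ has no homology in positive degrees, induction on the arity
gives an operadic null-homotopy of $\sigma-\pi$ on this subcomplex. Extend it by
zero and use it to modify $\sigma$. This gives 1), and 2) is the equation
$\delta\sigma=\sigma b$ in arity $p$. Finally, $\sigma B$ is an operadic chain map
which vanishes in the arities $<p$ and whose components have positive degree. The
same induction gives 3).
\end{proof}

Suppose now that $d\leq rp+1$. Kadeishvili's inductive construction~\cite{Ka}
gives a minimal $A_\infty$-structure $m$ on $\Hb$, and a quasi-isomorphism
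$f:(\Hb,m)\to(I,m')$ inducing the identity. Both are commutative. Indeed, at step
$n$, the maps $m_n$ and $f_n$ are obtained by applying linear maps to an
expression in the earlier ones, and this expression vanishes on shuffles if $n<p$.
The values of $m_n$ have degree at least $rn+2$, so $m_n=0$ for $n\geq p$.

It follows that $\omega_0$ is still a cocycle on the Hochschild complex of
$(H,m)$. Define a second form $\kappa$, of length $p-1$, by
$$\kappa(a_0[sa_1|\cdots|sa_{p-1}])=\nu(a_0)\nu(a_1)\cdots\nu(a_{p-1}).$$
It is a cocycle. Indeed, in the critical case $\nu$ defines a strict morphism to
an exterior algebra on one odd generator, whose Hochschild differential is zero.

\begin{proposition}\label{normal}
If $d\leq rp+1$, then $f$ can be chosen so that $\omega f_*=\omega_0+\lambda\kappa$
on Hochschild homology, where $\lambda\in\Fp$ depends only on $p$ and $r$.
\end{proposition}
\begin{proof}
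We use the following fact~\cite[Sections 1 and 2]{May}. The group
$H_i(\Sigma_p;sgn^{\otimes q})$ vanishes unless $i=(q-2k)(p-1)-\epsilon$ with
$k\in\mathbb Z$ and $\epsilon\in\{0,1\}$. In that case its elements act on $H^q$,
through $x\mapsto x^{\otimes p}$, as multiples of $\beta^\epsilon P^k$, where
$\beta$ is the Bockstein.

Fix a fundamental cycle of $M$. Let $z=\un{w_1}+1[w_2]$ be a cycle of degree $d$,
where $w_1$ and $w_2$ are sums of words in $s\Hb$. Each letter has degree at least
$r$. So $w_1$ has arity at most $p$, with equality only if $d=rp+1$. The part
$w^+$ of $w_2$ of arity $\geq p$ is zero unless $d\geq rp$. It has arity $p$,
except that arity $p+1$ can occur if $r=1$ and $d=p+1$.

{\it The form $\omega f_*$ vanishes on $1[w_2]$.} By Lemma~\ref{operadic}~1), only
$w^+$ can contribute. By Lemma~\ref{operadic}~3), $\omega f_*(By)=0$ for every
chain $y$ such that $by$ has arity $<p$. Since $m_1=0$, the equation $bz=0$ shows
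that $(1-t)w^+=0$ and $b'w_2=0$. Choose a homogeneous basis $(x_i)$ of $\Hb$. The
operator $t$ permutes the basic words of $p$ letters up to sign. It fixes the
words $(sx_i)^{\otimes p}$, and the other orbits are free. In particular
$\ker(1-t)=\operatorname{im}N$ and $\ker N=\operatorname{im}(1-t)$ in the degrees
prime to $p$. The same holds in arity $p+1$.

Suppose that $d=rp+1$. Then $w^+=Nw'$. Let $w''$ be the part of $bw'$ of arity
$p$. From $b'w_2=0$ we get $Nw''=0$. As $w''$ has degree $rp+2$, we can write
$w''=(1-t)w'''$. For the right choice of sign, $y=\un{w'}\pm1[w''']$ has
$By=1[w^+]$, and $by$ has arity $<p$. So $w^+$ contributes zero.

Suppose that $d=rp$. Then $w^+=Nw'+\sum c_i(sx_i)^{\otimes p}$ with
$x_i\in H^{r+1}$. The first term contributes zero, by taking $y=\un{w'}$. Since
$\partial\alpha'=\pm\alpha(1-t)$, the element $\alpha'$ defines a class in
$H_p(\Sigma_p;sgn^{\otimes(r+1)})$. As $p$ is odd, $\epsilon=1$. So the other
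terms give Bocksteins of classes in $H^{d-1}$, and this group is zero.

{\it The form $\omega f_*$ on $\un{w_1}$.} In arity $1$ it equals $\omega_0$. In
arity $2\leq n<p$, we have $\sigma f_*\un w=f_n(Nw)=0$. It remains to consider
$d=rp+1$ and $w\in(sH^{r+1})^{\otimes p}$. Then $\omega f_*\un w$ equals
$$\theta(w):=\langle f_p(Nw)+\alpha(f_1^{\otimes p}w),[M]\rangle.$$
By Lemma~\ref{operadic}~2), $\theta(1-t)=0$. Also $N(sx)^{\otimes p}=0$, so
$\alpha$ defines a class in $H_{p-1}(\Sigma_p;sgn^{\otimes(r+1)})$. This group
vanishes if $r$ is odd, and acts by multiples of $P^{r/2}$ if $r$ is even. Hence
$$\theta((sx)^{\otimes p})=\lambda\nu(x)=\lambda\nu(x)^p$$
for a universal constant $\lambda$. Thus $\theta-\lambda\kappa$ is a $t$-invariant
form that vanishes on the fixed basic words. It is therefore of the form
$\varphi N$.

Let $\mu\in H^d$ be dual to $[M]$. Put $g_1=id$ and $g_p=-\varphi\cdot s\mu$, and
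let the other $g_n$ be zero. This is an automorphism of $(\Hb,m)$, because the
operations $m_n$ vanish when an argument is $\mu$ and take no non-zero value in
$H^{r+1}$. Replacing $f$ by $fg$ removes $\varphi N$.
\end{proof}

The last ingredient is proved in the Appendix.
\begin{lem}\label{lie}
Let $(\Hb_1,m)$ and $(\Hb_2,m)$ be finite-dimensional commutative minimal
$A_\infty$-algebras, concentrated in degrees $r+1,\dots,rp+1$. For every
isomorphism between them, there is a commutative isomorphism $g$ with the same
linear part and with $g_n=0$ for $n\geq p$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{invariance} assuming Lemma~\ref{lie}]
The minimal models of $M$ and $M'$ are isomorphic. Choose $g$ as in
Lemma~\ref{lie}, and let $c\in\Fp^\times$ be such that $g_1$ multiplies the
evaluation on the fundamental class by $c$. Since $g_nN=0$ for $n\geq2$, we have
$\omega_0g_*=c\,\omega_0$. By hypothesis $\nu g_1=c\nu$, and $\nu g_n=0$ for
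$n\geq2$ for degree reasons. So $\kappa g_*=c^p\kappa=c\kappa$. We conclude by
Propositions~\ref{normal} and~\ref{comparison}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{formula} assuming Lemma~\ref{lie}]
Apply the same argument to an isomorphism from the algebra $H$ to $(H,m)$ with
linear part the identity. We obtain a quasi-isomorphism of $A_\infty$-algebras
$H\to A$ under which $\omega$ becomes $\omega_0+\lambda\kappa$. If $\nu=0$, we are
done.

Otherwise, choose $x$ with $\nu(x)\neq0$ and identify $H^*(LM)$ with $HH_*(H)$.
The filtration by length is the skeletal filtration of $A\otimes S^1$. It is
multiplicative, with the shuffle product on the associated graded. Since
$(p-1)!=-1$, the class $c(x)$ of Lemma~\ref{obstruction} equals
$x[sx|\cdots|sx]$, of length $p-1$, plus shorter terms. So $\kappa(c(x))=\nu(x)$.
We also have $\omega(c(x))=\nu(x)$ by Lemma~\ref{obstruction}, and
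$\omega_0(c(x))=0$ by Lemma~\ref{euler}. Therefore $\lambda=1$.

Now $\kappa=u\cdot\omega_0$, so $u$ is a cocycle of degree $0$ and
$\omega=(1+u)\cdot\omega_0$. We have $\Delta_0u=0$ because $\kappa B=0$, and
$u^2=0$ because $v^2$ has degree $2r(p-1)>d$. Hence
$$\Delta_\omega\phi=(1-u)\Delta_0\bigl((1+u)\phi\bigr)
=\Delta_0\phi+\{u,\phi\}-u\{u,\phi\},$$
and $2u\{u,\phi\}=\{u^2,\phi\}=0$.
\end{proof}

\section{When a formal manifold is BV-formal.}
In this section, we go past dimension $rp+1$, using the maps that iterate loops.
We keep the assumptions that $p$ is odd and that $M$ is $r$-connected.

\begin{theor}\label{main}
Let $M$ be formal.

1) If $d<\frac{r(r+2)}{r+1}p$, then $M$ is BV-formal if and only if $\nu=0$.

2) If $d<2p$ and $H^*(M)$ is concentrated in even degrees, then $M$ is BV-formal.
\end{theor}

\begin{proposition}\label{criterion}
Let $M$ be formal, with $p\nmid d$ and $d\leq2rp+2r+1$. Then $M$ is BV-formal if
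and only if the unit of $\LH(LM)$ lies in the image of $\Delta$.
\end{proposition}

\begin{lem}\label{adams}
Let $M$ be formal, with $p\nmid d$. Suppose that $\mathcal C(H)$ vanishes in degree
$d$ and length $j$ whenever $j\geq p-1$ and $p\mid d+j$. Then the unit of
$\LH(LM)$ lies in the image of $\Delta$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{main} assuming Proposition~\ref{criterion} and
Lemma~\ref{adams}]
For $d\leq rp+1$, use Theorem~\ref{formula} and Lemma~\ref{obstruction}, taking
$r=1$ in case 2). Otherwise $rp+2\leq d<(r+1)p$. So $\nu=0$ and
Proposition~\ref{criterion} applies. Consider a non-zero chain of degree $d$ and
length $j\geq p-1$. We have $j\leq d/r$. In case 1),
$$(r+1)p<d+j\leq\frac{r+1}{r}\,d<(r+2)p.$$
In case 2), $d+j$ is even, being the sum of the degrees of the entries, and
$2p<d+j<4p$. In both cases $p\nmid d+j$, and Lemma~\ref{adams} applies.
\end{proof}

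\begin{proof}[Proof of Lemma~\ref{adams}]
Identify $H^*(LM)$ with $HH_*(H)$ by a quasi-isomorphism of $A_\infty$-algebras
$H\to A$ inducing the identity. Let $Z=\bigoplus_jZ_j$ be the kernel of $B$ in
degree $d$, graded by length. We show by induction on $j$ that $\omega(Z_j)=0$. If
$p\nmid d+j$, this follows from Lemma~\ref{euler} and $\omega B=0$. By hypothesis,
only the lengths $1\leq j\leq p-2$ remain.

Let $\ell>0$ be a primitive root modulo $p$, and let $\psi$ be the endomorphism
of $H^*(LM)$ induced by running $\ell$ times through each loop. The constant loops
are fixed, so $\omega\psi=\omega$. Also $\psi\Delta=\ell\Delta\psi$, so $\psi$
preserves $Z$.

The degree $\ell$ map of the circle is represented by simplicial maps
$S^1\overset{\simeq}{\leftarrow}K\to S^1$, where $K$ is the $\ell$-gon. They
induce maps of the spectral sequences of the skeletal filtrations of $A\otimes K$
and $A\otimes S^1$. The first one is an isomorphism on the terms
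$E^2=\pi_*(H^{\otimes K_\bullet})$. So $\psi$ does not raise length, and its part
$\psi_0$ that preserves length is the operation on $HH_*(H)$ induced by the degree
$\ell$ map. This is the Adams operation~\cite{Mc}, given by the $\ell$-th
convolution power of the identity of the shuffle Hopf algebra $T(s\Hb)$. In length
$1\leq j<p$, it acts as $\sum_{i=1}^j\ell^ie_j^{(i)}$~\cite[4.5]{Lo}.

For $j\leq p-2$, none of these $\ell^i$ equals $1$. So $\psi_0-1$ is bijective on
$Z_j$. For $z\in Z_j$, the difference $\psi z-\psi_0z$ lies in
$\bigoplus_{i<j}Z_i$. By induction,
$\omega(\psi_0z-z)=\omega(\psi z-z)=0$. Hence $\omega(Z_j)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{criterion}]
The condition is necessary by Lemma~\ref{euler}. For the converse, we straighten
$\omega$ one length at a time, as in the formal Darboux theorem of~\cite{KS}.
Some care is needed, since derivations cannot always be exponentiated modulo $p$.

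Choose a quasi-isomorphism $f:(\Hb,m_2)\to(I,m')$ inducing the identity. Write
$\omega f_*=\omega_0+\omega_1+\cdots$ according to length. By hypothesis,
$\omega f_*$ lies in the image of $B^\vee$. So does each $\omega_j$, for every
choice of $f$.

{\it Length one.} By Lemma~\ref{operadic}, $\omega_1(1[sa])=0$ and
$\omega_1(\un w)=\langle f_2(Nw),[M]\rangle$. As $m_2N=0$ and $m'_2N=0$, the values
of $f_2N$ are cocycles. Let $\gamma:(s\Hb)^{\otimes2}\to s\Hb$ be given by their
classes. Note that $\gamma N=2\gamma$.

The opposite of a structure or of a morphism is obtained by reversing the $n$
arguments of its $n$-th component and multiplying by $(-1)^{n-1}$. The algebra $H$
is its own opposite, and $m'$ has the same product as its opposite. By the proof
of Lemma~\ref{operadic}, there is an isomorphism $h:(I,m')\to(I,m'^{op})$ with
$h_1=id$ and $h_2=0$. Since $H$ is minimal, the quasi-isomorphism $f^{op}$ has a
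left inverse $q$. The automorphism $g=qhf$ of $H$ has $g_1=id$ and
$$g_2=q_1(f_2-f_2^{op})=q_1f_2N=\gamma.$$
Replacing $f$ by $fg^n$ replaces $\gamma$ by $(1+2n)\gamma$. For $n=(p-1)/2$, we
obtain $\omega_1=0$.

{\it Length $j\geq2$.} Suppose that $\omega_1=\cdots=\omega_{j-1}=0$. We have
$\omega_j=B^\vee(\zeta\cdot\omega_0)$ for a Hochschild cocycle
$\zeta:(s\Hb)^{\otimes(j+1)}\to s\Hb$ of degree $0$. After changing the sign of
$\zeta$ if necessary, this says that $\omega_j$ is represented by
$$\un w\mapsto\langle\zeta(Nw),[M]\rangle,\qquad 1[w]\mapsto0.$$

Let $(T(V),\partial)$ be the dual of the bar construction of $H$. The space $V$
lies in lower degrees $r,\dots,d-1$, and $\partial$ is quadratic. The cocycle
$\zeta$ becomes a derivation that commutes with $\partial$ and raises word length
by $j$. The linear map $G=\sum_{i<p}(-\zeta)^i/i!$ commutes with $\partial$. Let
$g$ be the algebra automorphism that agrees with $G$ on $V$. On words of two
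letters, $g$ and $G$ differ by words of at least $jp+2$ letters. For $y\in V$, the
degree of $\partial y$ is at most $d-2<r(jp+2)$. Therefore
$$g\partial y=G\partial y=\partial Gy=\partial gy.$$

So $g$ is an $A_\infty$-automorphism of $H$ with $g_1=id$, $g_2=\cdots=g_j=0$ and
$g_{j+1}=-\zeta$. The map $g_*-1$ lowers length by at least $j$, and the component
of length $j$ of $\omega_0g_*$ is $-\omega_j$. Replacing $f$ by $fg$ thus gives
$\omega_1=\cdots=\omega_j=0$.

Lengths in degree $d$ are bounded, so eventually $\omega f_*=\omega_0$. We conclude
by Proposition~\ref{comparison}.
\end{proof}

\begin{cor}
For every odd prime $p$, the least dimension of a $2$-connected manifold which is
formal but not BV-formal over $\Fp$ is $2p+1$. Every formal simply connected
manifold of dimension $<3p/2$ is BV-formal over $\Fp$, and so is $\CP^{p-1}$.
\end{cor}
\begin{proof}
Combine Theorems~\ref{examples} and~\ref{main}.
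\end{proof}

For example, let $M$ be any $2$-connected manifold of dimension $7$. It is formal,
since $m_n=0$ for $n\geq3$ for degree reasons. It is BV-formal at every prime
$p\geq5$. Modulo $3$, the class $v$ is the first Pontryagin class up to sign. So
$M$ is BV-formal over $\mathbb F_3$ if and only if $p_1(M)$ is divisible by $3$.

\section{Appendix: commutative isomorphisms.}
In characteristic $0$, Campos, Petersen, Robert-Nicoud and Wierstra~\cite{CPRW}
proved that commutative algebras which are quasi-isomorphic as associative
algebras are quasi-isomorphic as commutative algebras. This can fail in positive
characteristic~\cite{FC}. We check here that their argument survives in the range
of Lemma~\ref{lie}.

\begin{proof}[Proof of Lemma~\ref{lie}]
Use the linear part of the given isomorphism to identify $\Hb_1$ with $\Hb_2$, and
dualize the bar constructions. We obtain a space $V$ in lower degrees
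$r,\dots,rp$, and two differentials $\partial$ and $\partial'$ on $T(V)$. They are
conjugate by an automorphism whose linear part is the identity. Their values on
$V$ have degree $<rp$, so they involve only words of fewer than $p$ letters. By
commutativity, these values lie in the free Lie algebra $\mathbb L(V)$.

We work first in $R=T(V)/T^{\geq p}(V)$. Let $\mathfrak g$ be the graded Lie algebra
of derivations of $R$ that raise word length, and let $F^n$ consist of those that
raise it by at least $n$. Since $F^{p-1}=0$, the exponential and the logarithm
involve no division by $p$. They identify $\mathfrak g_0$ with the automorphisms of
$R$ whose linear part is the identity. Let $\mathfrak h\subset\mathfrak g$ consist of
the derivations that map $V$ into $\mathbb L(V)$.

The dual of the first Eulerian idempotent is the Poincar\'e-Birkhoff-Witt
projection $e$ of $R$ onto the Lie words. It commutes with the elements of
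$\mathfrak h$, and in particular with the adjoint action of Lie words. Indeed, these
are multilinear identities in fewer than $p$ letters, with $p$-integral
coefficients, which hold over $\mathbb Q$. For $a\in\mathfrak g$, let
$a^e\in\mathfrak h$ be the derivation equal to $ea$ on $V$. For a Lie word $y$, the
element $a(y)$ is a sum of terms obtained from values of $a$ on letters by the
adjoint action of Lie words. So $e(a(y))=a^e(y)$. It follows that $a\mapsto a^e$
is a retraction of $\mathfrak h$-modules. It preserves the filtration.

Write $\partial=\exp(\ad a)\partial'$ with $a\in\mathfrak g_0$, and suppose that
$\partial-\partial'\in F^n$. We have
$$\partial-\partial'=\frac{\exp(\ad a)-1}{\ad a}\,[a,\partial'],$$
and $\ad a$ raises the filtration. Hence $[a,\partial']\equiv\partial-\partial'$
modulo $F^{n+1}$. Applying the retraction gives
$[a^e,\partial']\equiv\partial-\partial'$, and so
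$\exp(\ad a^e)\partial'\equiv\partial$ modulo $F^{n+1}$. Replace $\partial'$ by
$\exp(\ad a^e)\partial'$, which is still in $\mathfrak h$ and conjugate to
$\partial$, and repeat. After finitely many steps, we obtain an automorphism $g$
of $R$, with linear part the identity, which maps $V$ into $\mathbb L(V)$ and
satisfies $g\partial'=\partial g$ for the original $\partial'$.

Lift $g$ to $T(V)$ by the same formulas on $V$. For $y\in V$, the element
$g\partial'y-\partial gy$ has degree $<rp$ and is a sum of words of at least $p$
letters. So it is zero. The dual of $g$, or of its inverse, is the required
isomorphism.
\end{proof}

\end{document}
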